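# The $\bar\partial$-equation in $L^p$ at arbitrary isolated singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that at any isolated singularity the obstructions to solving the $\bar\partial$-equation in $L^p$ form a finite-dimensional space, for all $1\le p\le\infty$ and all bidegrees. The solutions gain almost a full power of the distance to the singular point. We compute the obstructions for all $p$ on homogeneous varieties, and for $(0,q)$-forms on arbitrary surfaces with an isolated singularity.

## 1. Introduction

A resolution of singularities moves the $\bar\partial$-equation to a manifold, but it makes the metric degenerate. On a cone, all directions degenerate at the same rate. In general the rates differ, and a cut-off function on the resolution no longer preserves the domain of $\bar\partial$. This is the main difficulty in passing from cones to other singularities.

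Let $Y$ be a reduced analytic set of pure dimension $d$ in an open subset of $\mathbb C^n$. Let $D\subset\subset Y$ be a smoothly bounded strongly pseudoconvex neighborhood of $0$ with $\overline D\setminus\{0\}\subset\operatorname{Reg}Y$, and let $D^*=D\setminus\{0\}$. With the induced metric, and with $\bar\partial$ taken in the sense of distributions on $D^*$, put
$$H^{r,q}_{(p)}(D^*)=\frac{L^p_{r,q}(D^*)\cap\ker\bar\partial}{L^p_{r,q}(D^*)\cap\bar\partial L^p_{r,q-1}(D^*)}.$$

Suppose that $Y$ is the cone over a projective manifold $X$ with universal bundle $N$. Ruppenthal [R1] constructed injections
$$\bigoplus_{\mu>q-2d/p}H^q(X,N^{-\mu})\hookrightarrow H^{0,q}_{(p)}(D^*)\hookrightarrow\bigoplus_{\mu\ge q-2d/p}H^q(X,N^{-\mu}),$$
and so determined the groups when $2d/p\notin\mathbb Z$. He also determined them for $p=1$.

For general isolated singularities, later progress concerns $p=2$. Finite dimensionality is known for $r+q\ne d$ [FOV] and for $(r,q)=(d-1,1)$ [OV1]. The groups $H^{0,q}_{(2)}$ were computed on a resolution in [OV2, R3]. Compactness of the $\bar\partial$-Neumann operator was proved in [OR] for $r=0$ and for $r+q\neq d-1,d$. For $p\ne2$, the results we know of treat special classes, such as weighted homogeneous varieties with compactly supported data [RZ], cones over complete intersections of low degree [LR], and canonical surfaces [A+].

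Our main result has no hypothesis on the isolated singularity, the exponent or the bidegree.

**Theorem 1.1.** *Let $1\le p\le\infty$, $r\ge0$, $q\ge1$ and $0\le\gamma<1$. There is a closed subspace of finite codimension in $L^p_{r,q}(D^*)\cap\ker\bar\partial$ on which $\bar\partial u=f$ can be solved with*
$$\big\||z|^{-\gamma}u\big\|_{L^p}\le C\|f\|_{L^p}.$$
*In particular, $\dim H^{r,q}_{(p)}(D^*)<\infty$.*

The statement fails for $\gamma=1$ (Section 6). To our knowledge, the finiteness is new even for $p=2$ when $r+q=d$ and $2\le q\le d-1$.

For cones, we settle the exponents left open in [R1] and treat all bidegrees. Let $\mathcal A^r=\Omega^r_N(\log X)|_X$, where $X$ is the zero section of $N$. Thus $\mathcal A^0=\mathcal O_X$.

**Theorem 1.2.** *If $Y$ is the cone over $X$ and $q\ge1$, then*
$$H^{r,q}_{(p)}(D^*)\cong\bigoplus_\mu H^q(X,\mathcal A^r\otimes N^{-\mu}),$$
*where $\mu>r+q-2d/p$ if $p<\infty$, and $\mu\ge r+q$ if $p=\infty$.*

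Now let $Y$ be any surface as above. Choose a resolution $\pi:M\to Y$ with simple normal crossing exceptional divisor $E=\sum E_i$ that dominates the blow-up of $0$ and the Nash blow-up. Then the $z_j$ generate a sheaf $\mathcal O(-Z)$, and the $dz_j\wedge dz_k$ generate a sheaf $K_M(E-Z-Z')$ (cf. [PS]). Put $G=\pi^{-1}(D)$, $W=\frac2p(Z+Z')$ and
$$\mathcal I_1=\mathcal O(-\lceil Z'-W\rceil),\qquad \mathcal I_0=\begin{cases}\mathcal O(\lceil W\rceil-E),&p<\infty,\\ \mathcal O,&p=\infty.\end{cases}$$
Let $C$ be the union of those $E_i$ on which $Z'-W$ has an integer coefficient.

**Theorem 1.3.** *If $d=2$, then $H^{0,2}_{(p)}(D^*)=0$, and $H^{0,1}_{(p)}(D^*)$ is isomorphic to the image in $H^1(G,\mathcal I_0)$ of*
$$\mathcal H_p=\begin{cases}\ker\big(H^1(G,\mathcal I_1)\to H^1(C,\mathcal I_1|_C)\big),&1\le p\le2,\\ \ker\big(H^1(G,\mathcal I_1)\to\bigoplus_{E_i\subset C}H^1(E_i,\mathcal I_1|_{E_i})\big),&2<p<\infty,\\ H^1(G,\mathcal I_1),&p=\infty.\end{cases}$$

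We do not obtain a closed formula for non-homogeneous singularities of dimension $d\geq3$, and we do not treat non-isolated singularities.

To prove Theorem 1.1, we replace $Y$ by a weight on $\mathbb C^n$ and remove one variable at a time. Section 2 describes a class of norms that is stable under this process. Section 3 carries out the induction, and Section 4 returns to $Y$. Section 5 proves Theorems 1.2 and 1.3, and Section 6 gives applications.

Integration along complex lines is used in [R1, RZ]. Our kernels follow the weighted formulas of Berndtsson and Andersson [BA], and choosing a projection by averaging is an idea of Federer and Fleming [FF]. The compactification in Section 2 is a hybrid space in the sense of Berkovich, cf. [BJ].

## 2. Behavior of norms along valuations

For small $z\in\mathbb C^m\setminus\{0\}$ and a polynomial $P$, put $\nu_z(P)=\log|P(z)|/\log|z|$. Let $\mathcal V_m$ be the set of pointwise limits $\nu$ of $\nu_z$ along nets $z\to0$. These limits are semivaluations $\mathbb C[z]\to[0,\infty]$. By Tychonoff's theorem, $\mathcal V_m$ is compact and every net $z\to0$ has a convergent subnet.

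A statement holds *near $\nu$* if it holds whenever $z$ is small and finitely many $\nu_z(P)$ are close to $\nu(P)$. Let $\mathcal O_\nu$ be the localization of $\mathbb C[z]$ at the prime ideal $\{\nu=\infty\}$. Its elements are holomorphic near $\nu$.

**Definition 2.1.** A continuous family of norms $|\cdot|_z$ on $\mathbb C^k$, defined for small $z\neq0$, is *tame* if for all $\nu\in\mathcal V_m$ and $\epsilon>0$ there are $B\in GL_k(\mathcal O_\nu)$ and $a_i\in\mathbb R$ such that, near $\nu$,
$$|z|^{\epsilon}\max_i|c_i||z|^{a_i}\le|B(z)c|_z\le|z|^{-\epsilon}\max_i|c_i||z|^{a_i}\qquad(c\in\mathbb C^k).\tag{2.1}$$
A *tame complex* $(\mathcal E,\phi)$ is a bounded complex of finite free $\mathbb C[z]$-modules with a tame norm on each term.

By compactness, a tame norm lies between $|z|^L|\cdot|$ and $|z|^{-L}|\cdot|$ for some $L$. Direct sums of tame norms, and the operator norms they induce, are tame.

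For $k=1$ we speak of *tame weights* $w$. The condition then says that $\log w/\log|z|$ has a finite limit at every $\nu$. Sums, products and real powers of tame weights are tame. So is $w+|h|^s$ for holomorphic $h$ and $s>0$, since $h$ can be replaced by a Taylor polynomial.

Finally, consider a norm $\max_iw_i|\lambda_i(z)e|$, with finitely many tame weights $w_i$ and holomorphic rows $\lambda_i$ that include the coordinate functionals. It is tame. Indeed, pass to Taylor polynomials, let $B^{-1}$ consist of $k$ rows whose weighted determinant is largest at $\nu$, and use Cramer's rule.

**Lemma 2.2.** *For a tame complex, the graded frame in (2.1) can be chosen polynomial and such that $B^{-1}\phi B=\phi_0+\phi_1$. Here $\phi_0$ is a direct sum of constant maps $1$ and $0$, and all entries of $\phi_1$ have $\nu=\infty$.*

*Proof.* Start with a frame $(b_i)$ for $\epsilon/2$. Choose a matrix entry $\phi_{li}$ that minimizes $\nu(\phi_{li})+a_l-a_i$, and suppose that this number is finite. Replace $b_l$ by $\phi b_i$, and replace the other $b_j$ of the same degree as $b_i$ by $b_j-(\phi_{lj}/\phi_{li})b_i$. This splits off the subcomplex $b_i\mapsto\phi b_i$.

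Give $\phi b_i$ the exponent $\nu(\phi_{li})+a_l$. By minimality, the change of basis preserves the function $\sum c_jb_j\mapsto\min_j(\nu(c_j)+a_j)$. It therefore changes (2.1) only by factors $|z|^{o(1)}$. Repeat the procedure on the complement, and finally multiply $B$ by a common denominator. ∎

**Lemma 2.3.** *Let $|\cdot|_z$ be tame, $z=(x,t)\in\mathbb C^{m-1}\times\mathbb C$, $m\geq 2$, and let $c>0$ be small. Let $S$ be the space of $\mathbb C^k$-valued polynomials in $t$ of degree at most $\ell$. Then $\|g\|_x=\sup_{|t|\le c}|g(t)|_{(x,t)}$ is a tame norm on $S$.*

*Proof.* Fix $\nu\in\mathcal V_{m-1}$ and put $S_\nu=S\otimes\mathcal O_\nu$. Call $(\lambda,a)\in S_\nu^*\times\mathbb R$ *admissible* if $|x|^a|\lambda_x(\cdot)|\le\|\cdot\|_x$ near $\nu$. By Cauchy's estimates on $|t|=c$, the coefficient functionals are admissible with any $a>0$. We claim:

$(*)$ If $g\in S_\nu$ and $\liminf_{x\to\nu}\log\|g\|_x/\log|x|<b$, then some admissible pair has $\nu(\lambda g)+a<b$.

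Assume $(*)$ for the moment. Over all families of $\dim S$ admissible pairs, $\nu(\det(\lambda_i))+\sum a_i$ is bounded below, because $\|\cdot\|_x\le|x|^{-L}|\cdot|$. Choose a family within $\epsilon$ of the infimum, and let $(g_j)$ be the dual basis. Exchanging one member shows that $\nu(\lambda g_j)+a\ge a_j-\epsilon$ for every admissible $(\lambda,a)$. By $(*)$, $\|g_j\|_x\le|x|^{a_j-2\epsilon}$ near $\nu$. Hence
$$\max_j|c_j||x|^{a_j}\le\Big\|\sum c_jg_j\Big\|_x\le|x|^{-3\epsilon}\max_j|c_j||x|^{a_j},$$
which proves the lemma.

To prove $(*)$, choose a net $z=(x,t)$ with $x\to\nu$ and $|t|\le c$ along which $\log|g|_z/\log|x|$ has a limit less than $b$. We may assume that $\log|P(z)|/\log|x|\to\xi(P)$ for all polynomials $P$. Then $\xi$ is a point of the closed Berkovich unit disc $\mathbb D$ over $\mathbb K$, the completed residue field of $\mathcal O_\nu$. If $\xi(t)=0$, then $|\cdot|_z$ is euclidean up to $|x|^{o(1)}$, and a coefficient functional does what is required.

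If $\xi(t)>0$, the net converges in $\mathcal V_m$ to a multiple of $\xi$. Take a row of $B^{-1}$ in (2.1) and clear denominators. This gives a polynomial row $\lambda_0$ and a number $a_0$ with
$$\xi(\lambda_0g)+a_0<b,\qquad |x|^{a_0}|\lambda_0(z)\,\cdot|\le|\cdot|_z .$$
The second inequality holds whenever $x$ is small and finitely many $\log|P(z)|/\log|x|$ are close to $\xi(P)$.

All these conditions, including $\xi(t)>0$, are open in $\xi$. Rigid points are dense in $\mathbb D$ [Be, §2.1]. We may therefore assume that $\xi$ is the zero of a monic irreducible $F_0\in\mathbb K[t]$, of degree $n_0$ say.

Put $h=\lambda_0g$ and $\beta=\xi(h)$, and let $\eta>0$. The compact sets $\{\xi'\in\mathbb D:\xi'(F_0)\ge R\}$ shrink to $\xi$ as $R\to\infty$. Take a monic $F\in\mathcal O_\nu[t]$ of degree $n_0$ close enough to $F_0$. For $x$ near $\nu$, all roots $t_j$ of $F(x,\cdot)$ then satisfy $|t_j|\le c$, the above inequality for $\lambda_0$, and $|x|^{\beta+\eta}\le|h(x,t_j)|\le|x|^{\beta-\eta}$. The functionals
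$$\lambda_l(g')=\sum_jh(x,t_j)^{l-1}(\lambda_0g')(x,t_j),\qquad1\le l\le n_0,$$
are symmetric in the roots, so they belong to $S_\nu^*$. They are admissible with $a=a_0-(l-1)(\beta-\eta)+\eta$.

The $\lambda_l(g)$ are the power sums of the numbers $h(x,t_j)$. By Newton's identities, $\nu(\lambda_lg)\le l(\beta+\eta)$ for some $l$. For this $l$ we have $\nu(\lambda_lg)+a\le\beta+a_0+2n_0\eta$, which is less than $b$ for small $\eta$. ∎

## 3. Integration along the fibers of a generic projection

Let $(\mathcal E,\phi)$ be a tame complex on $\mathbb C^m$. On $\mathcal E$-valued $(0,q)$-forms put $\nabla=\bar\partial+(-1)^q\phi$. We work with germs at $0$, and all equations hold off the origin. Call $u$ *moderate* if $|z|^Lu\in L^p$ for some $L$. Let $\mathcal B(\mathcal E)$ be the space of all $f\in L^p$ of the form $f=\nabla u$ with $u$ moderate.

**Theorem 3.1.** *For $\gamma<1$, the space $\mathcal B(\mathcal E)\cap\nabla(|z|^\gamma L^p)$ has finite codimension in $\mathcal B(\mathcal E)$.*

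The proof is by induction on $m$ and occupies this section.

### 3.1. One variable

Let $A\in\mathbb R\setminus\mathbb Z$ and $k=\lceil A\rceil$. The operator
$$g\longmapsto\frac{t^k}\pi\int\frac{g(\tau)\,dA(\tau)}{\tau^k\,\bar\tau\,(t-\tau)}\tag{3.1}$$
is bounded on $|t|^AL^p(\mathbb C^*,dA/|t|^2)$. Indeed, after conjugation by $|t|^A$ it is dominated by convolution on $\mathbb C^*$ with the integrable function $|\zeta|^{k-A}/|\zeta-1|$. It is a two-sided inverse of $\bar t\,\partial_{\bar t}$, since this space contains no nonzero holomorphic function. In particular, a $(0,1)$-form in $|t|^aL^p$ has a local primitive in $|t|^{a+1-\epsilon}L^p$.

Let $m=1$. Then $\mathcal V_1$ is a point and $\phi_1=0$ in Lemma 2.2. Up to factors $|t|^{\pm\epsilon}$, the complex is thus a direct sum of trivial line bundles and pairs $e_0\mapsto e_1$, with powers of $|t|$ as weights. The line bundles, and the components of top degree in the pairs, are handled by (3.1).

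What remains is $f=(\bar\partial g)e_0+ge_1=\nabla(ge_0)$, where $\bar\partial g\in|t|^aL^p$ and $g\in|t|^bL^p$. By (3.1), $g$ is the sum of a function in $|t|^{a+1-\epsilon}L^p$ and a meromorphic function with a pole of bounded order. If finitely many Laurent coefficients of the latter vanish, then $g\in|t|^{a+1-\epsilon}L^p$. This proves the case $m=1$.

### 3.2. Frames and directions

Let $m\ge2$ and fix a small $\epsilon>0$. For each $\nu$ take a frame $B_\nu$ as in Lemma 2.2. Let $U_\nu$ be a neighborhood of $\nu$ on which (2.1) holds, $|\det B_\nu|$ is bounded below by a power of $|z|$, and $\phi_1$ has norm at most $1$ for the diagonal norms in (2.1).

By compactness, we can choose finitely many $\nu$, an integer $L\ge1$, a finite set $\mathcal P$ of polynomials and a partition of unity $(\chi_\nu)$ with the following properties, where
$$\tilde P=(|P|^2+|z|^{2L})^{1/2},\qquad\lambda_P=\log\tilde P/\log|z|.$$

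- The set $\mathcal P$ contains the coordinates and is stable under all $\partial_i=\partial/\partial z_i$.
- Each $\chi_\nu$ is a smooth function of $(\lambda_P)_{P\in\mathcal P}$.
- There is $\eta_0>0$ such that, for small $y$ and $z$, the conditions $y\in\operatorname{supp}\chi_\nu$ and $\max_P|\lambda_P(z)-\lambda_P(y)|<\eta_0$ imply $z\in U_\nu$.

For a unit vector $v$, write $z=x+tv$ with $x\perp v$. Put $\mathcal Q=\{\partial_t^lP:P\in\mathcal P,\ l\ge0\}$. This set is stable under $\partial_t$ and all $\partial_i$. Define
$$\mu=\max_{Q\in\mathcal Q}\frac{\widetilde{\partial_tQ}}{\tilde Q},\qquad\omega=\max_{Q\in\mathcal Q,\,i}\frac{\widetilde{\partial_iQ}}{\tilde Q},\qquad\Lambda=\Lambda_v=\frac\omega\mu+\frac{|z|}{|x|}.$$
Then $\mu$ and $|x|\Lambda$ are tame weights, $\Lambda\geq1$, $\mu\gtrsim1/|z|$, and $|d\log\tilde Q|+1/|x|\lesssim\Lambda\mu$. The ratio $\Lambda$ measures the loss in our construction. It is bounded on average:
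$$\sup_z\int_{|v|=1}\Lambda_v(z)^{3/2}\,dv<\infty.\tag{3.2}$$

To see this, note that $\omega/\mu\lesssim1+\sum_Q|dQ|/|\partial_tQ|$, where terms with $dQ(z)=0$ are omitted. For $Q=\partial_t^lP$ and fixed $z$, the function $F(v)=\partial_tQ$ is a homogeneous polynomial in $v$, and $\partial F/\partial v_i=(l+1)\partial_iQ$. On each line parallel to the $v_i$-axis, $|F^{-1}\partial F/\partial v_i|$ is at most the sum of the inverse distances to the roots. So it is bounded in $L^{3/2}$ in terms of $\deg F$ alone. The term $|z|/|x|$ is bounded in $L^{3/2}(dv)$ because $m\ge2$.

Now fix $v$. Throughout, $z=(x,t)$ and $y=(x,\tau)$ are small points on the same fiber, and $x\ne0$. Put
$$\Omega(z,y)=\max_{Q\in\mathcal Q}\max\Big(\frac{\tilde Q(z)}{\tilde Q(y)},\frac{\tilde Q(y)}{\tilde Q(z)}\Big).$$
Since $0\in\mathcal Q$, we have
$$|z|/|y|\le\Omega,\qquad\mu(z)/\mu(y)\le\Omega^2,\qquad\Lambda(z)/\Lambda(y)\le\Omega^4.\tag{3.3}$$
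Taylor's formula and $|\partial_t^lQ|\le\mu^l\tilde Q$ show that $\Omega\le2$ if $|t-\tau|\le c_0/\mu(y)$, for a small $c_0>0$. Using $Q$ as the variable of integration in $\int|\partial_tQ|^2\tilde Q^{-2}dA(t)$, and $\tilde Q\geq|x|^L$, we get for small $c$
$$\int_{|t|\le c}\mu^2\,dA(t)\lesssim\big|\log|x|\big|.\tag{3.4}$$

We write $A\preceq B$ for $A\le C|x|^{-C_0\epsilon}B$. Here $C_0$ is an absolute constant, while $C$ may depend on all our choices.

### 3.3. The kernels

Put $\Gamma(z,y)=\sum_\nu\chi_\nu(y)B_\nu(z)B_\nu(y)^{-1}$. It is polynomial in $t$, and $\Gamma(y,y)=1$. In the operator norm from $|\cdot|_y$ to $|\cdot|_z$ we have, for some $M_0$,
$$\|\Gamma\|\preceq\Omega^{M_0},\qquad\|[\nabla,\Gamma]\|\preceq\Lambda(y)\mu(y)\,\Omega^{M_0}.\tag{3.5}$$

Indeed, suppose that $\Omega\le|y|^{-\eta_1}$, with $\eta_1$ small. Then $y\in\operatorname{supp}\chi_\nu$ implies $z\in U_\nu$. So (3.5) follows from (2.1), from $|d\chi_\nu|\lesssim\Lambda\mu$, and from
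$$\phi(z)B_\nu(z)B_\nu(y)^{-1}-B_\nu(z)B_\nu(y)^{-1}\phi(y)=B_\nu(z)\big(\phi_1(z)-\phi_1(y)\big)B_\nu(y)^{-1}.$$
If $\Omega>|y|^{-\eta_1}$, all the matrices involved are bounded by powers of $1/|y|$ and $1/|z|$, hence by a power of $\Omega$.

We remove the factor $\Omega^{M_0}$ with a peak function. Fix an integer $k\ge2M_0+21$ and put $\eta=\epsilon/k$. For $Q\in\mathcal Q$ and $0\le j\le\lceil L/\eta\rceil$, let
$$\Psi_{Qj}^2=\tilde Q^2+|x|^{2j\eta},\qquad\rho_{Qj}(z,y)=\frac{Q(z)\overline{Q(y)}+\langle z,y\rangle^L+|x|^{2j\eta}}{\Psi_{Qj}(y)^2}.$$
By the Cauchy–Schwarz inequality, $|\rho_{Qj}|\le\Psi_{Qj}(z)/\Psi_{Qj}(y)$. The same bound, multiplied by $C\Lambda(y)\mu(y)$, holds for $\bar\partial\rho_{Qj}$.

Let $a\le b$ be the two numbers $\tilde Q(z),\tilde Q(y)$, and put $s=|x|^{j\eta}$. Then
$$|\rho_{Qj}|\frac{\Psi_{Qj}(y)}{\Psi_{Qj}(z)}\le\frac{ab+s^2}{sb}=\frac as+\frac sb .$$
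For some $j$, the number $s$ is within a factor $C|x|^{-\eta}$ of $\sqrt{ab}$. For this $j$ the right side is $\lesssim|x|^{-\eta}\sqrt{a/b}$. Hence $\rho=\prod\rho_{Qj}^k$ and the tame weight $\Psi=\prod\Psi_{Qj}^k$ satisfy $\rho(y,y)=1$ and
$$|\rho|+\frac{|\bar\partial\rho|}{\Lambda(y)\mu(y)}\preceq\Omega^{-M_0-10}\frac{\Psi(z)}{\Psi(y)}.\tag{3.6}$$

Put $\sigma=\rho\Gamma$, which is polynomial in $t$, and $\rho'(z,y)=\rho(y,z)$, which is polynomial in $\tau$. Both equal $1$ on $t=\tau$. Hence
$$[\nabla,\sigma]=(t-\tau)\theta,\qquad\bar\partial\rho'=(t-\tau)\theta',$$
with $\theta$ polynomial in $t$ and $\theta'$ polynomial in $\tau$. Moreover $\nabla\theta=-\theta\nabla$ and $\bar\partial\theta'=0$. We claim that
$$\|\sigma\|+\frac{\|\theta\|}{\Lambda(y)\mu(y)^2}\preceq\Omega^{-10}\frac{\Psi(z)}{\Psi(y)},\qquad|\rho'|+\frac{|\theta'|}{\Lambda(z)\mu(z)^2}\preceq\frac{\Psi(y)}{\Psi(z)}.\tag{3.7}$$

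The bounds for $\sigma$ and $\rho'$ follow from (3.5) and (3.6). So does the bound for $\theta$ when $|t-\tau|\ge c_0/\mu(y)$. On the remaining disc we have $\Omega\le2$, and we apply the maximum principle in $t$ to $B_\nu(y)B_\nu(z)^{-1}\theta$, for some $\nu$ with $\chi_\nu(y)\neq0$. The argument for $\theta'$ is the same, without frames.

### 3.4. A homotopy formula

Let $\mathsf V^j$ and $\mathsf V^j_+$ be the $\mathbb C[x]$-modules of $\mathcal E^j$-valued polynomials in $t$ of degree at most $\ell_j$ and $\ell_j+1$. Choose the $\ell_j$ so that $\mathsf V$ and $\mathsf V_+$ are complexes under $\phi$, and so that $\theta$ and $\sigma$ take values in them. Let $\mathsf W\subset\mathsf W_+$ be the spaces of polynomials in $\tau$ of degree at most $\ell$ and $\ell+1$, with $\ell$ so large that $\theta'$ and $\rho'$ take values in them.

Let $\mathcal F$ be the mapping cone of
$$\Delta:\operatorname{Hom}(\mathsf W_+,\mathsf V)\to\operatorname{Hom}(\mathsf W,\mathsf V_+),\qquad(\Delta h)(g)=t\,h(g)-h(\tau g).$$
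It is a bounded complex of finite free $\mathbb C[x]$-modules. We write $\mathcal F$-valued forms as pairs, with $\nabla(h_0,h_1)=(\nabla h_0,-\nabla h_1-\Delta h_0)$. Multiplying $h_1$ by $(-1)^q$ restores our sign convention.

For forms in $(x,t,\tau)$ with compact support in $\tau$, define
$$I(d\bar\tau\wedge b+b')=\frac1\pi\int b\,dA(\tau),$$
where $b$ and $b'$ do not contain $d\bar\tau$. Then $I\nabla=-\nabla I$. For $f$ supported in $\{|z|<c\}$, put
$$Kf=I\Big(\frac{\rho'\sigma f}{t-\tau}\Big),\qquad\alpha f=\big(g\mapsto I(g\theta f),\ g\mapsto I(g\sigma f)\big).$$
Also put
$$\beta(h_0,h_1)=\langle\rho',h_0\rangle-\langle\theta',h_1\rangle .$$
Here $\langle g,h\rangle$ is $h(g)$ evaluated at $t$, with the form part of $g$ written on the left.

The defining equations of $\theta$ and $\theta'$ give $\nabla\alpha=\alpha\nabla$ and $\nabla\beta=\beta\nabla$. Furthermore,
$$\nabla\frac{\rho'\sigma f}{t-\tau}=\pi\delta(t-\tau)(d\bar t-d\bar\tau)\wedge f+\theta'\wedge\sigma f+\rho'\theta f+\frac{\rho'\sigma\nabla f}{t-\tau}.$$
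Applying $I$, we obtain
$$f=\nabla Kf+K\nabla f+\beta\alpha f\qquad\text{on }\{x\ne0\}.\tag{3.8}$$
By mollification, these identities hold whenever $f$ and $\nabla f$ are locally integrable.

Let $p'$ be the conjugate exponent, and put
$$\kappa=\frac3{2p},\qquad w_0=\Lambda^{\kappa-1}\mu^{-2/p},\qquad w_1=\Lambda\mu^2w_0=\Lambda^\kappa\mu^{2/p'}.$$
Give $\mathsf W$ and $\mathsf W_+$ the norm $\sup|g|/\Psi$. Give $\mathsf V$ the norm $\sup w_0|h|_z/\Psi$, and $\mathsf V_+$ the norm $\sup w_1|h|_z/\Psi$. All suprema are over the disc of radius $c$ in the fiber. By Lemma 2.3, the resulting operator norms make $\mathcal F$ a tame complex on $\mathbb C^{m-1}$.

By (3.3), each $w_i$ changes by at most a factor $\Omega^{10}$ between $y$ and $z$. Thus (3.7) gives $\|\alpha f\|_x\preceq\int w_1|f|\,dA$ and $w_0|\beta h|\preceq\|h\|_x$. With (3.4) and Hölder's inequality we get, for the $L^p$-norms on each fiber,
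$$\|\alpha f\|_x\preceq\|\Lambda^\kappa f\|_p,\qquad\|\Lambda^{\kappa-1}\beta h\|_p\preceq\|h\|_x,\qquad\big\||z|^{-1}\Lambda^\kappa Kf\big\|_p\preceq\|\Lambda^\kappa f\|_p.\tag{3.9}$$
The last estimate follows from Schur's test. The relevant kernel is
$$\preceq\frac{\min(|z|,|y|)}{\max(|z|,|y|)^2\,|t-\tau|},$$
and this has bounded integrals in each variable because $\max(|z|,|y|)\gtrsim|y|+|t-\tau|$.

### 3.5. The induction step

Suppose that $f_1,f_2,\ldots\in\mathcal B(\mathcal E)$ are linearly independent modulo $\nabla(|z|^\gamma L^p)$. Write $f_j=\nabla u_j$ with $|z|^{L_j}u_j\in L^p$. By (3.2) and Fubini's theorem, for almost every $v$ we have $\Lambda_v^\kappa f_j\in L^p$ and $\Lambda_v^\kappa|z|^{L_j}u_j\in L^p$ for all $j$. Fix such a $v$. After cutting off the $u_j$, we may assume that they are supported in $\{|z|<c\}$.

The forms $\alpha u_j$ are moderate, and $\alpha f_j=\nabla\alpha u_j$ lies in $|x|^{-C_0\epsilon}L^p$. Apply the induction hypothesis to $\mathcal F$, with its norm multiplied by $|x|^{C_0\epsilon}$. It gives a nontrivial finite combination $f$ of the $f_j$ such that $\alpha f=\nabla h$ with $h\in|x|^{1-(C_0+1)\epsilon}L^p$.

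By (3.8), $u=Kf+\beta h$ solves $\nabla u=f$ off the axis $\{x=0\}$. By (3.9), with an absolute constant $C_1$,
$$|z|^{-1}|x|^{C_1\epsilon}\Lambda^\kappa Kf\in L^p,\qquad|x|^{C_1\epsilon-1}\Lambda^{\kappa-1}\beta h\in L^p.$$
Take $\epsilon$ with $C_1\epsilon<\min(1-\gamma,1/4)$. Since $|z|/\Lambda\le|x|\le|z|$, it follows that
$$|z|^{-\gamma}\Lambda_v^{-b}u\in L^p,\qquad\text{where } b=\max(1-\kappa,0)\le1/p'.\tag{3.10}$$

Near a nonzero point of the axis we have $\Lambda\sim1/|x|$. So $u/|x|$ lies in $|x|^{\kappa-1-C_1\epsilon}L^p$ there. This space is contained in $L^1_{\rm loc}$, because $C_1\epsilon<1-1/(2p)$. Cutting off in $|x|$ therefore shows that $\nabla u=f$ also holds across the axis.

If $p=1$, then $b=0$, and (3.10) contradicts the choice of the $f_j$.

Let $p>1$. Fix $k$ and a small punctured ball. Consider the vectors $(\langle f_j,\psi\rangle)_{j\le k}$, where $\psi$ runs over the test forms on that ball with $\||z|^\gamma\nabla^t\psi\|_{p'}\le1$. They form a convex balanced set. This set is all of $\mathbb C^k$, since otherwise the Hahn–Banach theorem would give a nontrivial combination of the $f_j$ with a primitive in $|z|^\gamma L^p$. So there are test forms $\psi_{il}$ with
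$$\langle f_j,\psi_{il}\rangle=\delta_{ij}\quad(i,j\le k),\qquad\big\||z|^\gamma\nabla^t\psi_{il}\big\|_{p'}\le2^{-l}.$$
By (3.2), for almost every $v$ we have $\||z|^\gamma\Lambda_v^b\nabla^t\psi_{il}\|_{p'}\to0$ as $l\to\infty$. We may assume that our $v$ has this property for all $k$ and all small balls of rational radius. Then (3.10) gives
$$\langle f,\psi_{il}\rangle=\langle u,\nabla^t\psi_{il}\rangle\to0.$$
Thus all coefficients of $f$ vanish. This contradiction proves Theorem 3.1. ∎

## 4. Finiteness of the obstructions (Theorem 1.1)

Let $A_a$ be the space of germs of forms $f$ on $Y^*=Y\setminus\{0\}$ with $|z|^{-a}f\in L^p$. Let $\pi:M\to Y$ be a resolution on which the $z_j$ generate an invertible sheaf $\mathcal O(-Z)$. Put $E=|Z|$ and $G=\pi^{-1}(D)$.

We use the following classical facts for a holomorphic vector bundle $F$ on $M$ and $q\ge1$. The group $H^q(G,F)=(R^q\pi_*F)_0$ is finite-dimensional, by Grauert's direct image theorem and because $D$ is Stein. It is computed by germs along $E$ of $L^p$-forms. By Grauert's bump method [LM, IV.7], it is also computed by $L^p$-forms on $G$.

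**Lemma 4.1.** *Let $q\ge1$.*

1. *There is $a_0$ such that, for every $a$, the closed $(r,q)$-forms in $A_a$ that have a primitive in $A_{a-a_0}$ form a subspace of finite codimension.*
2. *Every closed germ in $A_0$ is the germ of a closed $L^p$-form on $D^*$. If a closed $L^p$-form on $D^*$ has a local primitive in $A_\gamma$, it has a global primitive in $|z|^\gamma L^p$.*

*Proof.* The metrics of $Y$ and $M$ are comparable up to fixed powers of $|z|$. So for a suitable integer $k$ and $F=\Omega^r_M(kZ)$,
$$A_a\subset|z|L^p(F)\subset L^p(F)\subset A_{a-a_0}.$$
Because of the factor $|z|$, closed forms in $A_a$ remain closed across $E$ as $F$-valued forms. This proves (1).

For (2), write a closed germ as $f'+\bar\partial u$, with $f'$ a closed $F$-valued $L^p$-form on $G$. Then $f'+\bar\partial(\chi u)$ extends it, where $\chi$ is a cut-off function equal to $1$ near $E$. If a global form $f$ equals $\bar\partial u$ near $0$, then $f-\bar\partial(\chi u)$ vanishes near $E$. Its class in $H^q(G,\Omega^r_M(-kZ))$ is therefore zero for every $k$, and we take $k$ large. ∎

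The next lemma is a holomorphic form of de Rham's regularization.

**Lemma 4.2.** *There are operators $S:A_a\to A_a$ and $T:A_a\to A_{a+1}$ such that $S\bar\partial=\bar\partial S$, and $f-Sf=\bar\partial Tf$ for closed $f$. For $u\in A_a$, the form $Su$ is smooth, and its derivatives of order at most $2$ are $O(|z|^{a-L_0})$ for a fixed $L_0$.*

*Proof.* Take holomorphic vector fields on $\mathbb C^n$ that are tangent to $Y$ and span $TY^*$ near $0$. Multiply them by all monomials of a large degree $L$. This gives fields $V_j$ with flows $\Phi^j_s$, $|s|\le1$, whose differentials are $1+O(|z|)$.

Choose a test function $\psi$ of integral $1$ on the unit disc, and a function $\varphi\in L^1$ supported in the disc with $\partial_{\bar s}\varphi=\delta_0-\psi$. Put
$$S_j=\int\psi\,(\Phi^j_s)^*\,dA(s),\qquad T_j=-\int\varphi\,(\Phi^j_s)^*\iota_{\overline V_j}\,dA(s).$$
Cartan's formula gives $1-S_j=\bar\partial T_j+T_j\bar\partial$. Let $S$ be the product of the $S_j$, and $T$ the corresponding telescoping sum.

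Then $S$ is an average of pull-backs by the composed flow $\Phi_s$, and $\partial\Phi_s/\partial s_j=V_j+O(|z|^{2L-1})$. By Łojasiewicz's inequality, the $d$-th singular value of $(V_j)$ on $Y$ is at least $|z|^{L+L'}$, with $L'$ independent of $L$. So for large $L$, the map $s\mapsto\Phi_s(z)$ is a submersion to $Y^*$. Its differential has a right inverse whose derivatives are bounded by powers of $1/|z|$.

We can therefore convert $z$-derivatives of $u\circ\Phi_s$ into $s$-derivatives and integrate by parts. Every derivative of $Su$ then lies in $A_{a-a'}$, with $a'$ depending only on its order. Sobolev's inequality on balls whose radius is a power of $|z|$ gives the pointwise bounds. ∎

*Proof of Theorem 1.1.* The range of a closed operator is closed if it has finite codimension, and the estimate then follows from the open mapping theorem. By Lemma 4.1(2), it thus suffices to show that a closed germ $f\in A_0$ lies in $\bar\partial A_\gamma$ under finitely many linear conditions.

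By Lemmas 4.1(1) and 4.2, we may assume that $f=\bar\partial u$, where $u$ is smooth, depends linearly on $f$, and has derivatives of order at most $2$ bounded by a fixed power of $1/|z|$. We may also assume that $k=n-d\ge1$.

**Step 1: extension to $\mathbb C^n$.** Let $g_1,g_2,\ldots$ generate the ideal of $Y$. For $J=(j_1,\ldots,j_k)$ put $dg_J=dg_{j_1}\wedge\cdots\wedge dg_{j_k}$. The function $\Sigma=\max|dg_J|+\max|g_i|$ is bounded below by a power of $|z|$, so it is a tame weight. Hence $Y^*$ has a tubular neighborhood of width $|z|^{L_1}$, on which the nearest point map $\varpi$ has derivatives bounded by powers of $1/|z|$. If $L_1$ is large, then on this tube
$$\delta:=\Sigma^{-1}\max_J\Big|\sum_i(-1)^ig_{j_i}\,dg_{J\setminus j_i}\Big|\sim\operatorname{dist}(\cdot,Y).$$
Indeed, at $z=y+\xi$ with $\xi$ normal to $Y$ at $y$, the sum equals $\pm\iota_\xi dg_J(y)+O(|\xi|^2)$.

Use the orthogonal splitting along $Y^*$ to write $u=\sum u_I\wedge dz_I$, with $(0,q-1)$-forms $u_I$. Let $\mathcal E$ be the trivial bundle with basis $dz_I$, $|I|=r$. With a cut-off function $\chi$ for the tube, put
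$$\tilde u=\chi\sum(\varpi^*u_I)^{0,q-1}\otimes dz_I,\qquad\tilde f=\bar\partial\tilde u.$$
Where $\chi=1$, we have $\tilde f=\sum(\varpi^*du_I)^{0,q}\otimes dz_I$. Along $Y^*$, $d\varpi$ is the complex linear orthogonal projection. So there the $(0,q)$-part of $\tilde f$ is tangential, and $\tilde f$ restricts to $f$.

**Step 2: the weight.** For $e\in\mathcal E$, the seminorm $\Sigma^{-1}\max_J|e\wedge dg_J|$ equals, on $Y^*$, the norm of the restriction of $e$ to $TY^*$. Choose $L_2\ge L_1$, independent of $f$, such that $\tilde f$, its first derivatives and the Lipschitz constant of this seminorm are $O(|z|^{-L_2})$ on the tube. Let $L\ge2L_2+a_0+2$ be an integer, and put
$$|e|_z=\Sigma^{-1}\max_J|e\wedge dg_J|+|z|^{L_2}|e|,\qquad w=|z|^{-2kL/p}\big(1+\delta/|z|^L\big)^{-2k-2}.$$
The norm $w|\cdot|_z$ is tame by Section 2. On the tube,
$$|\tilde f|_z\lesssim|f|(\varpi z)+1+\delta/|z|^L.$$
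Integration over the normal discs gives $w|\tilde f|_z\in L^p$, so $\tilde f\in\mathcal B(\mathcal E)$. By Theorem 3.1, under finitely many conditions,
$$\tilde f=\bar\partial\tilde v,\qquad|z|^{-\gamma}w|\tilde v|_z\in L^p.$$

**Step 3: restriction to $Y$.** Let $\Theta_\xi(z)=z+\sum_{|\alpha|=L}\xi_\alpha z^\alpha$, with $\xi_\alpha\in\mathbb C^n$. Let $\psi(\xi)$ be a test function of integral $1$. For $\tilde v=\sum\tilde v_I\otimes dz_I$, put
$$R\tilde v=\int\psi(\xi)\sum(\Theta_\xi^*\tilde v_I\wedge dz_I)|_{Y^*}\,d\xi.$$
The maps $\Theta_\xi$ are holomorphic, so $R$ commutes with $\bar\partial$.

For $y\in Y^*$, the point $\Theta_\xi(y)$ is distributed in a ball $B_y$ of radius $C|y|^L$ around $y$, with density $O(|y|^{-2nL})$. On $B_y$ we have $|\cdot|_y\sim|\cdot|_z$ and $w\sim|y|^{-2kL/p}$. So $|R\tilde v(y)|$ is bounded by a constant times the mean of $|\tilde v|_z$ over $B_y$. The part of $Y$ in a ball of radius $C|y|^L$ has volume $O(|y|^{2dL})$. Jensen's inequality and Fubini's theorem now give $R\tilde v\in A_\gamma$.

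Finally, $f-R\tilde f$ is closed and $O(|z|^{L-1-L_2})$, so it lies in $A_{a_0+1}$. By Lemma 4.1(1), it lies in $\bar\partial A_1$ under finitely many further conditions. Hence $f=\bar\partial R\tilde v+(f-R\tilde f)\in\bar\partial A_\gamma$. ∎

## 5. Computation of the obstructions (Theorems 1.2 and 1.3)

Let $E=\sum E_i$ have simple normal crossings. Let $s_i$ be the norm of a section defining $E_i$, and put $s^A=\prod s_i^{A_i}$ for a real divisor $A$. The subscript "log" refers to a Hermitian metric on $T_M(-\log E)$.

For a vector bundle $F$, let $\mathcal L^q_A$ be the sheaf of $F$-valued $(0,q)$-forms $f$ on $M\setminus E$ such that $s^{-A}|f|_{\log}$ and $s^{-A}|\bar\partial f|_{\log}$ are in $L^p(dV_{\log})$, locally on $M$. The following is a variant of the main result of [R2].

**Lemma 5.1.** *If no $A_i$ is an integer, then $\mathcal L_A^\bullet$ is a fine resolution of $F(-\lceil A\rceil)$.*

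*Proof.* The kernel in degree $0$ is read off from Laurent series. For exactness, follow the Dolbeault–Grothendieck induction. Let $T$ be the inverse of $\partial_{\bar\zeta}$ given by (3.1) if the coordinate $\zeta$ defines some $E_i$, and the Cauchy transform otherwise. Let $f=d\bar\zeta\wedge b+b'$ be closed, where $\zeta$ is the last coordinate whose differential occurs. Where a cut-off function $\chi(\zeta)$ equals $1$, we have $f-\bar\partial T(\chi b)=T(\partial_{\bar\zeta}\chi\cdot b')$. This form lies in the same weighted space and does not contain $d\bar\zeta$. ∎

By Lemma 4.1(2), the groups $H^{r,q}_{(p)}(D^*)$ can be computed with germs.

*Proof of Theorem 1.2.* Take $M=N$, $E=X$ and $F=\Omega^r_N(\log X)$, which is the pull-back of $\mathcal A^r$. Expansion along the fibers gives
$$(R^q\pi_*F(-kX))_0=\bigoplus_{\mu\ge k}H_\mu,\qquad H_\mu=H^q(X,\mathcal A^r\otimes N^{-\mu}),$$
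and lowering $k$ induces the inclusion of these sums.

The metric of $Y$ is comparable to $|z|^2$ times the logarithmic metric. Put $b=r+q-2d/p$. Then a closed $L^p$-form of bidegree $(r,q)$ is a closed element of $\mathcal L^q_b$, and an $L^p$-primitive of it is a primitive in $\mathcal L^{q-1}_{b-1}$.

Choose $b'\notin\mathbb Z$ with $\lceil b\rceil-1<b'<b$, so that $\mathcal L_b\subset\mathcal L_{b'}\subset\mathcal L_{b-1}\subset\mathcal L_{b'-1}$. The map $H^q(\mathcal L_{b'})\to H^q(\mathcal L_{b'-1})$ is injective. Hence $f$ has an $L^p$-primitive exactly if its class in $H^q(\mathcal L_{b'})=\bigoplus_{\mu\ge b}H_\mu$ vanishes.

A class in $H_\mu$ has a homogeneous representative with $|f|_{\log}\lesssim|z|^\mu$. This representative is in $L^p$ if $\mu>b$, and also if $\mu=b$ and $p=\infty$.

It remains to show that the $H_b$-component of $f$ vanishes if $p<\infty$ and $b\in\mathbb Z$. The Serre dual of $H_b$ is $H^{d-1-q}(X,\mathcal A^{d-r}\otimes N^b)$. Represent an element of it by a closed homogeneous form $\psi$ on $Y^*$, so that $|\psi|_{\log}\lesssim|z|^{-b}$. Let $\chi$ be a cut-off function equal to $1$ near $0$. For small $\delta$, the integral
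$$\int f\wedge\psi\wedge\bar\partial\chi(|z|/\delta)$$
equals $\pm2\pi i$ times the Serre pairing of $\psi$ with the $H_b$-component. The other components drop out by rotation invariance. By Hölder's inequality, the integral is bounded by a constant times the $L^p$-norm of $f$ on $\{|z|\sim\delta\}$, which tends to $0$. ∎

*Proof of Theorem 1.3.* At each point of $E$, some $z_j$ is a unit times a monomial generating $\mathcal O(-Z)$, and $dz_j/z_j$ is a nonvanishing logarithmic form. So the eigenvalues of the metric of $Y$, relative to the logarithmic metric, are comparable to $s^{2Z}\sim|z|^2$ and $s^{2Z'}$, and $Z'\ge Z$. For $(0,1)$-forms this gives
$$s^{Z'}|f|_Y\lesssim|f|_{\log}\lesssim s^Z|f|_Y.$$
Moreover, $f\in L^p$ means $s^W|f|_Y\in L^p(dV_{\log})$. The sheaf $\mathcal I_0$ consists of the holomorphic $L^p$-functions.

A $(0,2)$-form in $L^p$ lies in $\mathcal L^2_A$ for $A=Z'-W+\epsilon E$. Since $R^2\pi_*=0$, it has a primitive in $\mathcal L^1_A\subset L^p$. Thus $H^{0,2}_{(p)}(D^*)=0$.

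A closed $(0,1)$-form $f\in L^p$ has local primitives $u_j\in\mathcal L^0_{-W+\epsilon E}\subset L^p$. The cocycle $(u_j-u_k)$ defines a class $[f]\in H^1(G,\mathcal I_0)$. It vanishes exactly if $f$ has an $L^p$-primitive. We must identify the classes that occur.

**The image of $\mathcal H_p$ occurs.** Let $f$ be a smooth closed $\mathcal I_1$-valued form. Then
$$s^W|f|_Y\lesssim s^{\lceil Z'-W\rceil-(Z'-W)}.$$
The exponent is nonnegative, and positive on the $E_i\not\subset C$. This settles $p=\infty$. It also settles $p\le2$, since then a class in $\mathcal H_p$ has a representative with values in $\mathcal I_1(-C)$.

Let $2<p<\infty$. For $E_i\subset C$, choose a smooth section $g_i$ of $\mathcal I_1$ such that the pull-back of $f-\bar\partial g_i$ to $E_i$ vanishes. For the other $i$ put $g_i=0$. Then $s^W|f-\bar\partial g_i|_Y\lesssim s_i^{c}$ for some $c>0$.

Take a partition of unity $(\vartheta_i)$ off $E$, consisting of smooth functions of the ratios $\log s_j/\log|z|$, with $s_i\le|z|^{c'}$ on $\operatorname{supp}\vartheta_i$ for some $c'>0$. Then $|d\vartheta_i|_{\log}\lesssim1/|\log|z||$. The form $f'=f-\bar\partial\sum\vartheta_ig_i$ therefore satisfies
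$$s^W|f'|_Y\lesssim1/|\log|z||.$$
The logarithmic volume of $\{|z|>\delta\}$ is $O(\log^2\delta)$. Since $p>2$, it follows that $f'\in L^p$. Its class $[f']$ is the image of the class of $f$.

**No other class occurs.** By Serre duality, a functional on $H^1(G,\mathcal I_0)$ is given by a smooth closed $(2,1)$-form $\psi$ with compact support and values in $\mathcal I_0^{-1}$. We have $|\psi|_{\log}\lesssim s^W$. Patching the $u_j$ and applying Stokes' theorem shows that the value of the functional on $[f]$ is $\pm\int f\wedge\psi$. The factor $s^{\epsilon E}$ in the estimate of the $u_j$ removes the boundary term along $E$.

Suppose that the functional annihilates the image of $\mathcal H_p$. On $H^1(G,\mathcal I_1)$ it then factors through the restriction map that defines $\mathcal H_p$. The transpose of restriction to a curve $C'\subset E$ is the connecting homomorphism
$$H^0\big(C',K_M(C')\otimes\mathcal I_1^{-1}|_{C'}\big)\to H^1_c(G,K_M\otimes\mathcal I_1^{-1}).$$
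Hence $\psi=\bar\partial\zeta$ off $E$, where $\zeta$ has compact support and is

- a smooth section of $K_M(C)\otimes\mathcal I_1^{-1}$, if $p\le2$;
- a sum of smooth sections of the bundles $K_M(E_i)\otimes\mathcal I_1^{-1}$, $E_i\subset C$, and of $K_M\otimes\mathcal I_1^{-1}$, if $2<p<\infty$;
- a smooth section of $K_M\otimes\mathcal I_1^{-1}$, if $p=\infty$.

Put $h=s^{Z'-W}|\zeta|_{\log}$. For radial cut-off functions $\chi_\delta$ that equal $1$ near $0$ and have shrinking supports,
$$\Big|\int f\wedge\psi\Big|=\lim_{\delta\to0}\Big|\int\bar\partial\chi_\delta\wedge f\wedge\zeta\Big|\lesssim\limsup_{\delta\to0}\|f\|_{L^p(\operatorname{supp}d\chi_\delta)}\,\big\||z|\,|d\chi_\delta|_Y\,h\big\|_{L^{p'}(dV_{\log})}.$$

If $p\le2$, then $h$ is bounded, and we take $\chi_\delta=\chi(\log|z|/\log\delta)$. The last factor is $O(|\log\delta|^{2/p'-1})=O(1)$.

If $p>2$, we take $\chi_\delta=\chi(|z|/\delta)$. For $p<\infty$, each summand of $h$ is $O(\prod_{j\ne i}s_j^c)$ for some $i$, so the last factor is again bounded. For $p=\infty$ we have $h\lesssim|z|^c$, and the last factor tends to $0$.

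For $p<\infty$ the first factor tends to $0$. So in all cases $\int f\wedge\psi=0$, and $[f]$ lies in the image of $\mathcal H_p$. ∎

## 6. Examples and applications

**The exponent $\gamma=1$.** Let $Y=\mathbb C$, $p=2$, and $u_a=|\log|t||^a$ near $0$, for $0<a<1/2$. Then $\bar\partial u_a\in L^2$. Take a nontrivial combination of the $u_a$ and subtract a holomorphic function on the punctured disc. The circle means of the result are unbounded, so it is not in $|t|L^2$. Thus Theorem 1.1 fails for $\gamma=1$, even at a smooth point.

**The cone over a plane cubic.** Here $h^1(X,N^{-\mu})$ equals $0$ for $\mu>0$, equals $1$ for $\mu=0$, and equals $3|\mu|$ for $\mu<0$. Theorem 1.2 gives
$$\dim H^{0,1}_{(p)}(D^*)=\begin{cases}0,&4\le p\le\infty,\\1,&2\le p<4,\\4,&4/3\le p<2,\\10,&1\le p<4/3.\end{cases}$$
The table in [R1, §6] differs for $p<2$ because it is computed with $\deg N=-1$.

**Surfaces with $p=2$.** In Theorem 1.3 we then have $C=E$, and $H^{0,1}_{(2)}(D^*)$ is a quotient of $H^1(G,\mathcal O(Z-E))$, in agreement with [OV2].

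Finally, on compact spaces we can remove the restriction on the bidegree in [OR].

**Theorem 6.1.** *Let $Y$ be a compact Hermitian complex space of pure dimension with isolated singularities. Then $H^{r,q}_{(p)}(\operatorname{Reg}Y)$ is finite-dimensional for all $r,q$ and all $1\le p\le\infty$. For $p=2$, the Laplacian of the maximal extension of $\bar\partial$ has discrete spectrum in every bidegree.*

*Proof.* Holomorphic $L^p$-forms are sections of a fixed bundle $\Omega^r_M(kZ)$ on a compact resolution $M$. This settles $q=0$.

Let $q\ge1$, and let $\varrho$ be the distance to the singular set. By Theorem 1.1, under finitely many conditions a closed form $f$ has primitives in $\varrho^{1/2}L^p$ near the singular points. Cut these off and subtract their differentials. What remains is a form on $M$ with values in $\Omega_M^r(-kZ)$, for $k$ large, and it is exact under finitely many further conditions. So on a closed subspace of finite codimension we have $f=\bar\partial u$ with $\|\varrho^{-1/2}u\|_p\lesssim\|f\|_p$.

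Let $p=2$, and let $P$ be the orthogonal projection onto $(\ker\bar\partial)^\perp$. The minimal solution is $P(\chi u)+P((1-\chi)u)$, where $\chi$ is a cut-off function equal to $1$ near the singular set and supported in $\{\varrho<\delta\}$. The first term has norm $O(\delta^{1/2}\|f\|)$.

On forms supported in a fixed compact subset of $\operatorname{Reg}Y$, an interior parametrix gives $1=\bar\partial T+T\bar\partial+R$ with $T$ and $R$ compact. Since $P\bar\partial=0$, the second term is precompact as $f$ runs over a bounded set.

Hence the minimal solution operators $S_q$ are compact, and so is the $\bar\partial$-Neumann operator $S_q^*S_q+S_{q+1}S_{q+1}^*$. The kernel of the Laplacian is finite-dimensional by the first part, so the spectrum is discrete. ∎
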